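\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{amsthm}

\newtheorem*{theorem*}{Theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\m{{\mathfrak m}}

\begin{document}

\title{Flows avoiding many values in abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jaeger, Linial, Payan, and Tarsi strengthened Seymour's 6-flow theorem by showing that one may forbid an arbitrary value on each edge of a 3-edge-connected graph and still find a flow in any abelian group $\Gamma$ of order at least 6. We ask how many values may be forbidden on each edge, and give the exact answer for every abelian 3-group and every abelian 2-group. It is $\frac13|\Gamma|-1$ in the first case and $\frac14|\Gamma|-1$ in the second, and there are always exponentially many solutions. In a 5-group one may forbid $\frac15|\Gamma|-1$ values; raising this number by one would prove Tutte's 5-flow conjecture.

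The main tool is a Combinatorial Nullstellensatz for linear forms that is valid in all finite abelian $p$-groups. We obtain it by placing the group inside a Lubin--Tate formal group, and we apply it to Seymour's decomposition of a cubic graph into a 1-base and a 2-base.
\end{abstract}

\paragraph{Keywords:}{nowhere-zero flow; group connectivity; polynomial method; formal group}
\paragraph{MSC:}{05C21; 05C30; 14L05}

\section{Introduction}

Our graphs are finite, have at least two vertices, and may contain loops and parallel edges. The letter $p$ always denotes a prime, a \emph{$p$-group} is a finite group whose order is a positive power of $p$, and $\F_p$ is the field with $p$ elements.

Let $G=(V,E)$ be an oriented graph and let $\Gamma$ be an abelian group. A map $\phi:E\to\Gamma$ is a \emph{flow}, or a \emph{$\Gamma$-flow}, when at each vertex the values on the entering edges have the same sum as the values on the leaving edges. It is \emph{nowhere-zero} if it never takes the value $0$. Tutte \cite{Tutte} proved that the existence of a nowhere-zero $\Gamma$-flow depends on $\Gamma$ only through its order, and he proposed the following.

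\begin{conjecture}[Tutte \cite{Tutte}]\label{fiveflow}
Every 2-edge-connected graph has a nowhere-zero $\Z_5$-flow.
\end{conjecture}

Jaeger \cite{J} showed that groups of order 8 suffice, and that groups of order 4 suffice for 4-edge-connected graphs. Seymour \cite{S} lowered 8 to 6. These theorems have extensions in which the forbidden values vary from edge to edge, and our subject is the most general such setting.

\begin{definition}
Let $G=(V,E)$ be an oriented graph and let $F_e\subseteq\Gamma$ for every $e\in E$. A $\Gamma$-flow $\phi$ \emph{avoids} $\{F_e\}$ if $\phi(e)\notin F_e$ for all $e\in E$. The graph is \emph{$\Gamma$-connected} if every family of one-element sets is avoided by some flow.
\end{definition}

Group connectivity is due to Jaeger, Linial, Payan, and Tarsi \cite{JLPT}. They proved that 3-edge-connected graphs are $\Gamma$-connected when $|\Gamma|\ge6$, and they posed a strengthening of Conjecture~\ref{fiveflow}.

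\begin{conjecture}[Jaeger, Linial, Payan, and Tarsi \cite{JLPT}]\label{zfive}
Every 3-edge-connected graph is $\Z_5$-connected.
\end{conjecture}

DeVos, Langhede, Mohar, and \v{S}\'amal \cite{DLMS} counted the solutions. If $G$ is 3-edge-connected, $\ell=|E|-|V|$, $|\Gamma|=q\ge8$, and one value is forbidden on each edge, then they obtain at least $\frac12(\frac{q-4}{2})^\ell$ flows for even $q$ and at least $\frac12(\frac{q-6}{2})^\ell$ flows for odd $q$.

Less is known when $k$ values are forbidden on each edge. Langhede and Thomassen \cite{LT} showed that a solution exists in every 3-edge-connected graph once $|\Gamma|$ exceeds a cubic function of $k$. For the elementary abelian groups $\Z_p^d$, which are the additive groups of fields, DeVos \cite{DeVos} used the polynomial method to prove list versions of Jaeger's two theorems. For cyclic groups, the recent work of Jafari \cite{Jafari} (see also Naserasr \cite{Naserasr}) allows about one third of the group to be forbidden on each edge of a 3-edge-connected graph, provided that each forbidden set is an interval.

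Our main result applies to arbitrary forbidden sets in arbitrary abelian $p$-groups. Put
\[
 c_2=4,\qquad c_p=p\quad\mbox{for odd $p$.}
\]

\begin{theorem}\label{main}
Let $G=(V,E)$ be an oriented 3-edge-connected graph with $\ell=|E|-|V|$, let $\Gamma$ be an abelian $p$-group of order $q$, and let $k$ be an integer with $1\le k<q/c_p$. If $F_e\subseteq\Gamma$ and $|F_e|\le k$ for every $e\in E$, then the number of flows avoiding $\{F_e\}$ is at least
\[
 \max\Bigl\{\Bigl(\frac{q}{c_p}-k\Bigr)^{\ell+1},\ \ q^{\,1+\ell\left(1-\frac{3k}{q-1}\right)}\Bigr\}.
\]
\end{theorem}

The hypothesis gives $3k\le q-3$, so the second term is always exponential in $\ell$. For $k=1$ it is more than $3.28^\ell$ when $q=8$ and more than $3.94^\ell$ when $q=9$, where \cite{DLMS} has the bases $2$ and $1.5$. The main point, however, is the range of $k$. For instance, in the cyclic group $\Z_{3^a}$ every set containing less than a third of the elements may be forbidden, whether or not it is an interval. We prove a companion result for 4-edge-connected graphs.

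\begin{theorem}\label{four}
Let $G=(V,E)$ be an oriented 4-edge-connected graph with $\ell=|E|-|V|$, let $\Gamma$ be an abelian 2-group of order $q$, and let $k$ be an integer with $1\le k<q/2$. If $F_e\subseteq\Gamma$ and $|F_e|\le k$ for every $e\in E$, then the number of flows avoiding $\{F_e\}$ is at least
\[
 \max\Bigl\{\Bigl(\frac{q}{2}-k\Bigr)^{\ell+1},\ \ q^{\,1+\ell\left(1-\frac{2k}{q-1}\right)}\Bigr\}.
\]
\end{theorem}

For $\Gamma=\Z_2^d$, the existence of a flow in these two theorems should be credited to DeVos \cite{DeVos}. For every 2-group and every 3-group the range of $k$ is best possible.

\begin{observation}\label{sharp}
Let $\Gamma$ be an abelian $p$-group of order $q$.
\begin{enumerate}
\item If $p=3$, or if $p=2$ and $q\ge4$, then some 3-edge-connected graph has sets $F_e$ of size $q/c_p$ that no flow avoids.
\item If $p=2$, then some 4-edge-connected graph has sets $F_e$ of size $q/2$ that no flow avoids.
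\item If $p=5$ and all families of sets of size $q/5$ can be avoided in all 3-edge-connected graphs, then Conjectures~\ref{fiveflow} and~\ref{zfive} hold.
\end{enumerate}
\end{observation}

Thus the problem is solved for 2-groups and 3-groups. For 5-groups we stop one value short of Conjecture~\ref{zfive}, and we do not prove that conjecture or Tutte's. Theorem~\ref{main} also says nothing about groups of prime order.

The obstacle to using polynomials in a group such as $\Z_3\times\Z_9\times\Z_{27}$ is that it lies in neither the additive nor the multiplicative group of a field. It does lie in a one-dimensional formal group over a $p$-adic ring, and we show in Theorem~\ref{transfer} that this is enough. The outcome is a sufficient condition for avoidance that depends only on the order of $\Gamma$. It holds for any system of integer linear forms, so it may have uses away from flows.

In Section~\ref{sec:cubic} we attach linear forms to the edges and pass to cubic graphs. Section~\ref{sec:trunc} collects some facts about truncated polynomial rings, and Section~\ref{sec:bases} combines them with Seymour's decomposition. Theorem~\ref{transfer} is proved in Section~\ref{sec:formal}. The results stated above are deduced in Section~\ref{sec:flows}.

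\section{Edge forms and reduction to cubic graphs}
\label{sec:cubic}

Let $G=(V,E)$ be a connected oriented graph and let $r=|E|-|V|+1$. Choose a spanning tree and let $e_1,\ldots,e_r$ be the edges outside it. Let $\nu_i$ be the integer flow supported on the fundamental cycle of $e_i$ with $\nu_i(e_i)=1$. The \emph{edge form} of $e\in E$ is
\[
 \lambda_e=\sum_{i=1}^r\nu_i(e)\,x_i .
\]
For every abelian group $\Gamma$, the map $\gamma\mapsto(\lambda_e(\gamma))_{e\in E}$ is a bijection from $\Gamma^r$ to the set of $\Gamma$-flows. For $S\subseteq E$ we reduce coefficients modulo $p$ and write
\[
 P_S=\prod_{e\in S}\lambda_e\ \in\ \F_p[x_1,\ldots,x_r].
\]
If $\nu_1,\ldots,\nu_r$ is replaced by any other basis of the space of $\F_p$-flows, then all the polynomials $P_S$ change by the same invertible linear substitution.

We use the following standard expansion lemma; see \cite[Lemma~2.1]{DLMS}.

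\begin{lemma}\label{expand}
Every 3-edge-connected graph can be obtained from a 3-edge-connected cubic graph by contracting a forest.
\end{lemma}

\begin{observation}\label{divides}
Suppose that $G=(V,E)$ is obtained from a connected graph $G'=(V',E')$ by contracting a forest. Then the edge forms of the two graphs can be chosen in the same variables, in such a way that $P_E$ divides $P_{E'}$.
\end{observation}

\begin{proof}
Extend the forest to a spanning tree of $G'$. It contracts to a spanning tree of $G$, and the fundamental flows of $G'$ restrict to those of $G$. So each edge of $G$ has the same form in both graphs.
\end{proof}

\section{Truncated polynomials}
\label{sec:trunc}

Let $q$ be a positive power of $p$ and define
\[
 A_q=\F_p[x_1,\ldots,x_r]/(x_1^q,\ldots,x_r^q).
\]
Call a monomial $x^\alpha$ \emph{$q$-reduced} if all of its exponents are less than $q$. These monomials form a basis of $A_q$. For a polynomial $g$ we let $\rho_q(g)$ be the rank of multiplication by $g$ on $A_q$, that is, the dimension of $gA_q$.

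Two properties will be used without further comment. First, $\rho_q(g)\ge\rho_q(h)$ whenever $g$ divides $h$. Second, $\rho_q$ is unchanged by an invertible linear substitution. Indeed, $(\sum a_ix_i)^q=\sum a_ix_i^q$, so such a substitution preserves the ideal $(x_1^q,\ldots,x_r^q)$. In particular, when we evaluate $\rho_q$ on a product of edge forms we may use any basis of the space of $\F_p$-flows.

\begin{lemma}\label{lead}
Let $g\in\F_p[x_1,\ldots,x_r]$ be nonzero in $A_q$, and let $x^\alpha$ be the lexicographically largest $q$-reduced monomial of $g$, where $x_1>\cdots>x_r$. Then
\[
 \rho_q(g)\ge\prod_{i=1}^r(q-\alpha_i).
\]
If $g$ is homogeneous of degree $d$, then $\rho_q(g)\ge q^{\,r-d/(q-1)}$.
\end{lemma}

\begin{proof}
If $0\le\beta_i<q-\alpha_i$ for all $i$, then $x^{\alpha+\beta}$ is the largest $q$-reduced monomial of $x^\beta g$. Hence these elements $x^\beta g$ are linearly independent in $A_q$, and the first bound follows. The function $a\mapsto\log(q-a)$ is concave, so $q-a\ge q^{1-a/(q-1)}$ for $0\le a\le q-1$. Multiplying these inequalities for $a=\alpha_1,\ldots,\alpha_r$ gives the second bound.
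\end{proof}

The next lemma lets us treat different factors in different base-$p$ digits of the exponent. This use of the Frobenius map is familiar in commutative algebra, and it underlies the arguments of Alon and Tarsi \cite{AT} and DeVos \cite{DeVos} over finite fields.

\begin{lemma}\label{digits}
If $s$ and $t$ are positive powers of $p$ and $g,h\in\F_p[x_1,\ldots,x_r]$, then
\[
 \rho_{st}(g\,h^s)\ge\rho_s(g)\,\rho_t(h).
\]
\end{lemma}

\begin{proof}
Let $A'$ be the subalgebra of $A_{st}$ generated by $x_1^s,\ldots,x_r^s$. The map $f\mapsto f^s$ is an isomorphism from $A_t$ to $A'$. The ring $A'$ is local, and $A_{st}$ is a free $A'$-module with the $s$-reduced monomials as a basis. The quotient of this module by the maximal ideal of $A'$ is $A_s$.

Put $a=\rho_s(g)$ and $b=\rho_t(h)$. Choose polynomials $u_i$ and $v_j$ so that $gu_1,\ldots,gu_a$ are linearly independent in $A_s$ and $hv_1,\ldots,hv_b$ are linearly independent in $A_t$. By Nakayama's lemma the elements $gu_i$ belong to a basis of $A_{st}$ over $A'$. The elements $(hv_j)^s$ of $A'$ are linearly independent over $\F_p$. Therefore the $ab$ products $gu_i(hv_j)^s$ are linearly independent over $\F_p$, and all of them lie in $gh^sA_{st}$.
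\end{proof}

\section{Seymour's bases}
\label{sec:bases}

A set $B$ of edges of $G=(V,E)$ is a \emph{$j$-base} if there are sets
\[
 B=R_0\subset R_1\subset\cdots\subset R_t=E
\]
and cycles $C_1,\ldots,C_t$ such that, for $1\le i\le t$, the set $D_i=R_i\setminus R_{i-1}$ satisfies $1\le|D_i|\le j$ and $D_i\subseteq E(C_i)\subseteq R_i$. In a connected graph the 1-bases are the edge-sets that contain a spanning tree. The following decomposition comes from one of Seymour's two proofs of the 6-flow theorem. It is also the basis of the arguments in \cite{JLPT,DLMS,LT}.

\begin{theorem}[Seymour \cite{S}]\label{seymour}
The edge-set of every 3-edge-connected cubic graph has a partition into a 1-base and a 2-base.
\end{theorem}

We translate the two parts separately. In the next two lemmas $G=(V,E)$ is a connected oriented graph and $r=|E|-|V|+1$.

\begin{lemma}\label{cotree}
Let $B\subseteq E$ and suppose that $E\setminus B$ is a 1-base. If $s$ is a positive power of $p$ and $0\le k<s$, then $\rho_s(P_B^k)\ge(s-k)^r$.
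\end{lemma}

\begin{proof}
Define the edge forms by a spanning tree disjoint from $B$. The forms of the edges in $B$ are then distinct variables. So $P_B^k$ is a monomial with all exponents at most $k$, and Lemma~\ref{lead} applies.
\end{proof}

\begin{lemma}\label{twobase}
Let $B$ be a 2-base and let $T=E\setminus B$.
\begin{enumerate}
\item If $p$ is odd, then $\rho_p(P_T)\ge1$.
\item If $p=2$, then $\rho_4(P_T)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $R_i$, $D_i$, and $C_i$ as in the definition, so that $T$ is the disjoint union of $D_1,\ldots,D_t$. Let $\mu_i$ be an $\F_p$-flow with values $\pm1$ on $E(C_i)$ and $0$ elsewhere. If $e\in D_i$, then $\mu_i(e)\ne0$ and $\mu_j(e)=0$ for all $j<i$. It follows that $\mu_1,\ldots,\mu_t$ are linearly independent. Extend them to a basis $\mu_1,\ldots,\mu_r$ of the space of $\F_p$-flows. With respect to this basis, every $e\in D_i$ has
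\[
 \lambda_e=\pm x_i+(\mbox{a linear combination of }x_{i+1},\ldots,x_r).
\]
So for each $S\subseteq T$ the lexicographically largest monomial of $P_S$ is $\prod_{i=1}^t x_i^{|S\cap D_i|}$.

When $p$ is odd, this monomial is $p$-reduced for $S=T$, which proves the first part. When $p=2$, split $T$ into sets $T_1$ and $T_2$, each containing at most one edge of every $D_i$. Then $\rho_2(P_{T_1})\ge1$ and $\rho_2(P_{T_2})\ge1$. Since $P_T$ divides $P_{T_1}P_{T_2}^2$, Lemma~\ref{digits} gives $\rho_4(P_T)\ge1$.
\end{proof}

Together these lemmas give all that we need to know about the graph.

\begin{lemma}\label{rank}
Let $G=(V,E)$ be an oriented 3-edge-connected graph with $r=|E|-|V|+1$. If $q$ is a power of $p$ and $1\le k<q/c_p$, then
\[
 \rho_q(P_E^k)\ge(q/c_p-k)^r.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{expand} and Observation~\ref{divides} we may assume that $G$ is cubic. Use Theorem~\ref{seymour} to partition $E$ into a 1-base $T$ and a 2-base $B$. Let $s=q/c_p$. Since $s>k\ge1$, this is a positive power of $p$, and $P_E^k$ divides $P_B^kP_T^s$. Lemmas~\ref{digits}, \ref{cotree}, and~\ref{twobase} now give
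\[
 \rho_q(P_E^k)\ge\rho_q(P_B^kP_T^s)\ge\rho_s(P_B^k)\,\rho_{c_p}(P_T)\ge(s-k)^r.\qedhere
\]
\end{proof}

\section{Formal groups}
\label{sec:formal}

In this section we show that $\rho_q$ bounds the number of solutions in every abelian group of order $q$.

Let $K$ be a finite extension of $\Q_p$ with ring of integers $\cO_K$. A one-dimensional commutative \emph{formal group law} over $\cO_K$ is a power series
\[
 X\oplus Y=X+Y+(\mbox{terms of degree at least 2})\ \in\ \cO_K[[X,Y]]
\]
that is associative and commutative and has $0$ as its identity. It has an inverse series $-X+\cdots$ in $\cO_K[[X]]$. These series converge on the maximal ideal of the ring of integers of any finite extension of $K$, and they make that ideal into an abelian group. We need the following classical fact, which is the case of \cite{LubinTate} in which the field is unramified and the uniformizer is $p$.

\begin{theorem}[Lubin and Tate \cite{LubinTate}]\label{lubintate}
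Let $K$ be the unramified extension of $\Q_p$ of degree $d$. There is a one-dimensional commutative formal group law $\oplus$ over $\cO_K$ with the following property. For every $a\ge1$, the elements of positive valuation in an algebraic closure of $K$ whose order under $\oplus$ divides $p^a$ form a group isomorphic to $\cO_K/p^a\cO_K\cong(\Z_{p^a})^d$.
\end{theorem}

Every abelian $p$-group is a subgroup of some $(\Z_{p^a})^d$. So we can describe its elements by a single coordinate, all values of which vanish in the residue field. For a cyclic group one may simply use $X\oplus Y=X+Y+XY$ and the numbers $\zeta-1$, where $\zeta$ runs over roots of unity. Reduction modulo $\zeta-1$ is a known device in the polynomial method; see for example \cite{DKSS}. The study of general abelian $p$-groups through formal groups is standard in algebraic topology \cite{HKR}.

The next theorem plays the role that Alon's Combinatorial Nullstellensatz \cite{Alon} and the Alon--F\"uredi bound \cite{AF} play over fields.

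\begin{theorem}\label{transfer}
Let $\Gamma$ be an abelian $p$-group of order $q$ and let $\lambda_1,\ldots,\lambda_m$ be linear forms in $x_1,\ldots,x_r$ with integer coefficients. Let $F_1,\ldots,F_m\subseteq\Gamma$ and let $k_1,\ldots,k_m$ be integers with $|F_j|\le k_j$. Let $g\in\F_p[x_1,\ldots,x_r]$ be the reduction of $\prod_{j}\lambda_j^{k_j}$. Then
\[
 \bigl|\{\gamma\in\Gamma^r\mid\mbox{$\lambda_j(\gamma)\notin F_j$ for all $j$}\}\bigr|\ \ge\ \rho_q(g).
\]
\end{theorem}

\begin{proof}
Lowering an exponent cannot decrease $\rho_q(g)$, so we may assume that $k_j=|F_j|$ for every $j$. By Theorem~\ref{lubintate} there are a finite extension $L$ of $\Q_p$, with ring of integers $\cO$ and maximal ideal $\m$, and a formal group law $\oplus$ over $\cO$, such that $\Gamma$ is isomorphic to a subgroup of $(\m,\oplus)$. We identify $\Gamma$ with this subgroup. The signs $+$ and $-$ keep their ordinary meaning in $L$. Let $\kappa=\cO/\m$, a field of characteristic $p$.

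We first write down a power series whose nonzero values mark the solutions. For an integer $c$ let $[c](X)=cX+\cdots$ be the series for multiplication by $c$ under $\oplus$. If $\lambda_j=\sum_i c_{ji}x_i$, define
\[
 \Lambda_j=[c_{j1}](x_1)\oplus\cdots\oplus[c_{jr}](x_r)\ \in\ \cO[[x_1,\ldots,x_r]].
\]
This series equals $\lambda_j$ plus terms of degree at least 2. Its value at $\gamma\in\Gamma^r$ is the value of the form $\lambda_j$ at $\gamma$, computed in the group $\Gamma$. Hence the series
\[
 H=\prod_{j=1}^m\ \prod_{f\in F_j}(\Lambda_j-f)
\]
is nonzero at $\gamma\in\Gamma^r$ exactly when $\gamma$ is a solution.

Next we express the number of solutions as a rank. Let $W(X)=\prod_{f\in\Gamma}(X-f)$ and
\[
 R=\cO[[x_1,\ldots,x_r]]\big/\bigl(W(x_1),\ldots,W(x_r)\bigr).
\]
The polynomial $W$ is monic and $W(X)\equiv X^q$ modulo $\m$. By Weierstrass division, applied to one variable at a time, $R$ is a free $\cO$-module with the $q$-reduced monomials as a basis. Let $M$ be the matrix over $\cO$ of multiplication by $H$ in this basis. Evaluation at a point of $\Gamma^r$ kills every $W(x_i)$, so we have a homomorphism of $L$-algebras from $R\otimes_{\cO}L$ to the algebra of all functions $\Gamma^r\to L$. It is an isomorphism by Lagrange interpolation. On the algebra of functions, multiplication by $H$ is diagonal with entries $H(\gamma)$. Thus the number of solutions is the rank of $M$ over $L$.

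Finally we reduce modulo $\m$. A minor of $M$ that is nonzero modulo $\m$ is nonzero, so the rank of $M$ is at least the rank of its reduction $\overline M$. The matrix $\overline M$ represents multiplication by the reduction $\overline H$ of $H$ on
\[
 R/\m R=\kappa[x_1,\ldots,x_r]/(x_1^q,\ldots,x_r^q)=A_q\otimes_{\F_p}\kappa .
\]
Every $f\in F_j$ lies in $\m$, and therefore
\[
 \overline H=\prod_j\overline{\Lambda}_j^{\,k_j}=g+\Bigl(\mbox{terms of degree greater than }\sum_j k_j\Bigr).
\]
Let $N=\rho_q(g)$ and choose monomials $u_1,\ldots,u_N$ so that $gu_1,\ldots,gu_N$ are linearly independent in $A_q$. They remain independent over $\kappa$. Suppose that $\sum_i a_i\overline Hu_i=0$ in $R/\m R$, where the $a_i\in\kappa$ are not all zero, and let $\delta$ be the least degree of a monomial $u_i$ with $a_i\ne0$. The ring $R/\m R$ is graded, and the part of this relation in degree $\delta+\sum_jk_j$ reads
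\[
 \sum_{i\,:\,\deg u_i=\delta}a_i\,gu_i=0,
\]
a contradiction. So $\overline M$ has rank at least $N$, as required.
\end{proof}

\section{Flows in $p$-groups}
\label{sec:flows}

We can now prove Theorem~\ref{main}, whose statement we recall.

\begin{theorem*}
Let $G=(V,E)$ be an oriented 3-edge-connected graph with $\ell=|E|-|V|$, let $\Gamma$ be an abelian $p$-group of order $q$, and let $k$ be an integer with $1\le k<q/c_p$. If $F_e\subseteq\Gamma$ and $|F_e|\le k$ for every $e\in E$, then the number of flows avoiding $\{F_e\}$ is at least
\[
 \max\Bigl\{\Bigl(\frac{q}{c_p}-k\Bigr)^{\ell+1},\ \ q^{\,1+\ell\left(1-\frac{3k}{q-1}\right)}\Bigr\}.
\]
\end{theorem*}

\begin{proof}
The edge forms of $G$ have $r=\ell+1$ variables. By Theorem~\ref{transfer}, at least $\rho_q(P_E^k)$ flows avoid $\{F_e\}$. Lemma~\ref{rank} gives the first bound, and it shows in particular that $P_E^k$ is nonzero in $A_q$. Every vertex has degree at least 3, so $|V|\le2\ell$ and $|E|\le3\ell$. Thus $P_E^k$ is homogeneous of degree at most $3k\ell$, and Lemma~\ref{lead} gives the second bound.
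\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
By the theorem of Nash-Williams \cite{NW} and Tutte \cite{TutteTrees}, the graph $G$ has two edge-disjoint spanning trees. Their complements $B_1$ and $B_2$ cover $E$. With $s=q/2$, the polynomial $P_E^k$ divides $P_{B_1}^kP_{B_2}^s$. Lemmas~\ref{digits} and~\ref{cotree} give
\[
 \rho_q(P_E^k)\ge\rho_s(P_{B_1}^k)\,\rho_2(P_{B_2})\ge(s-k)^{\ell+1}.
\]
Here every vertex has degree at least 4, so $|E|\le2\ell$. Both bounds now follow from Theorem~\ref{transfer} and Lemma~\ref{lead}, as in the previous proof.
\end{proof}

\begin{proof}[Proof of Observation~\ref{sharp}]
An abelian $p$-group has a subgroup of every index that divides its order. If $\Gamma_0$ is a subgroup and $F_e=\Gamma_0$ for all $e$, then a flow avoiding $\{F_e\}$ projects to a nowhere-zero $\Gamma/\Gamma_0$-flow. The graph $K_4$ has no nowhere-zero flow in a group of order 3, the Petersen graph has none in a group of order 4, and $K_6$ has none in a group of order 2. This proves the first two parts.

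For the third part fix a surjective homomorphism $\pi:\Gamma\to\Z_5$. Given $f:E\to\Z_5$, put $F_e=\pi^{-1}(f(e))$, a set of size $q/5$. If $\phi$ avoids $\{F_e\}$, then the flow $\pi\circ\phi$ differs from $f$ on every edge. This gives Conjecture~\ref{zfive}, and Conjecture~\ref{fiveflow} follows by the usual contraction of edges in 2-edge-cuts.
\end{proof}

Different primes can be combined at the cost of multiplying the constants.

\begin{corollary}
Let $G$ be an oriented 3-edge-connected graph, let $\Gamma$ be a nontrivial finite abelian group, and let $c(\Gamma)$ be the product of $c_p$ over the primes $p$ dividing $|\Gamma|$. If $|F_e|<|\Gamma|/c(\Gamma)$ for every edge $e$, then some flow avoids $\{F_e\}$.
\end{corollary}

\begin{proof}
We use induction on the number of primes dividing $|\Gamma|$. If there is only one, then either all the sets $F_e$ are empty or Theorem~\ref{main} applies. Otherwise write $\Gamma=\Gamma_1\times\Gamma_2$, where the factors are nontrivial and have coprime orders. Call $x\in\Gamma_1$ \emph{bad} for $e$ if $(x,y)\in F_e$ for at least $|\Gamma_2|/c(\Gamma_2)$ elements $y\in\Gamma_2$. Each edge has fewer than $|\Gamma_1|/c(\Gamma_1)$ bad values, so some $\Gamma_1$-flow $\phi_1$ avoids them. The sets $\{y\mid(\phi_1(e),y)\in F_e\}$ then have size less than $|\Gamma_2|/c(\Gamma_2)$, so some $\Gamma_2$-flow $\phi_2$ avoids these. The flow $(\phi_1,\phi_2)$ avoids $\{F_e\}$.
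\end{proof}

\section{Open problems}

The most important question left open concerns the prime 5. Is $P_E$ nonzero in $A_5$ for every 3-edge-connected graph? By Theorem~\ref{transfer}, a positive answer would prove Conjectures~\ref{fiveflow} and~\ref{zfive}. By Lemma~\ref{digits} it would also allow $(q-1)/4$ forbidden values per edge in every abelian 5-group of order $q$.

For $p\ge7$ we do not expect the constant $c_p=p$ to be optimal. Can one forbid any $(\frac13-o(1))|\Gamma|$ values on each edge of every 3-edge-connected graph, where $\Gamma$ is an abelian $p$-group and $p\to\infty$? We do not know the answer even for $\Gamma=\Z_p$.

Finally, our method treats one prime at a time. It would be interesting to find the exact number of values that may be forbidden in the groups $\Z_6^d$.

\end{document}
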